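# Henri Poincaré's singing arc and the number of its limit cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1908 Henri Poincaré wrote down the equation of the singing arc and identified its maintained oscillations with stable closed curves. Ginoux has shown that these curves are limit cycles. This correspondence leaves open how many cycles can coexist. For a polynomial characteristic of degree $n$, this is the Liénard case of Hilbert's sixteenth problem. Until now the best lower bound was, to our knowledge, the $n-2$ of De Maesschalck and Huzak. We raise it to $3n-28$, and we also improve it in every degree $n\ge 6$. In particular there can be six limit cycles in degree six and nine in degree seven, where four and five were known. The article first shows that small folds in the characteristic create additional cycles, and then that one branch of the characteristic can carry two families of cycles.

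## 1 Henri Poincaré and the closed curves of the singing arc

In the last of his 1908 lectures on wireless telegraphy, Poincaré [16, p. 390] describes a circuit maintained by a singing arc by the equation

$$Lq''+\rho q'+\theta(q')+Hq=0, \tag{1}$$

where $q$ is the charge of the capacitor and $\theta$ represents the arc. He associates the maintained oscillations with the closed integral curves, « s'il y en a », and retains those which attract the neighbouring spirals. Ginoux and Petitgirard [12] and Ginoux [11] concluded that he had linked self-oscillations to limit cycles two decades before Andronov [1]. We take this historical conclusion as given and turn to its quantitative side, the number of closed curves that (1) can have.

Put $x=q'$, $y=-Hq/L$, $F(x)=(\rho x+\theta(x))/L$ and $\varepsilon=H/L$. Equation (1) becomes the classical Liénard system

$$\dot x=y-F(x),\qquad \dot y=-\varepsilon x. \tag{2}$$

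Rescaling $y$ and time replaces $(F,\varepsilon)$ by $(\lambda F,\lambda^2\varepsilon)$. Every system (2) with $\varepsilon>0$ is therefore an equation (1) with any prescribed $L,H>0$ and $\rho$. Let $N(n)$ be the supremum of the number of limit cycles when $F$ is a polynomial of degree at most $n$.

In 1977 Lins, de Melo and Pugh [14] conjectured that $N(n)=\lfloor (n-1)/2\rfloor$ and proved this for $n=3$. Li and Llibre [13] proved it for $n=4$, and a recent preprint [15] announces the case $n=5$. Dumortier, Panazzolo and Roussarie [8] disproved the conjecture for $n=7$, and De Maesschalck and Dumortier [5] found four cycles in degree six and five in degree seven. De Maesschalck and Huzak [7] then obtained

$$N(n)\ge n-2\qquad (n\ge 6).$$

We know of no later improvement, and five is still the figure quoted for degree seven in December 2026 [10]. For continuous piecewise linear $F$ with $k$ corners, a lower bound $3k-4$ has recently been reported (see [3, 4]), but it gives no bound in terms of a polynomial degree. We shall prove that, for all $m\ge1$,

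$$N(6)\ge 6,\qquad N(4m+3)\ge 8m+1,\qquad N(4m+7)\ge 12m+2 .$$

We count closed curves by cutting them in two. Consider (2) in the half-plane $x\ge0$, with a polynomial $F=f$ that vanishes at $0$. An *arch* is a piece of orbit that runs through $x>0$ from $(0,T)$ to $(0,P(T))$, where $T>0>P(T)$. In Filippov's classical variable $z=x^2/2$, it is the graph of a solution of

$$\varepsilon\,\frac{dz}{dy}=f(x)-y. \tag{3}$$

An orbit that starts on the axis between two arches is trapped between them, so it is an arch too. The crossings of the axis are transversal, so $P$ is analytic and decreasing. Two distinct solutions of (3) satisfy

$$\varepsilon\,\frac{d}{dy}\log|z_2-z_1|=\frac{f(x_2)-f(x_1)}{z_2-z_1}. \tag{4}$$

Write $F_\pm(x)=F(\pm x)$ for $x\ge0$, and let $P_\pm$ be the corresponding maps. Reflection and time reversal turn the left half of (2) into the right half of the system for $F_-$. Hence distinct isolated zeros of

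$$D=P_+-P_-$$

give distinct limit cycles. The return map is $P_-^{-1}\circ P_+$, so a zero at which $D$ passes from negative to positive values gives a cycle that is stable in Poincaré's sense.

## 2 Dumortier, Roussarie and the slow divergence integral

For small $\varepsilon$, some orbits of (2) follow repelling parts of the curve $y=F(x)$. These are the *canards* of Benoît, Callot, F. Diener and M. Diener [2]. Dumortier and Roussarie [9] developed their geometric theory, in which cycles are detected by the slow divergence integral $\int F'^2\,dx/x$; see the book [6]. The use of two parameters to make two connections at once appears in [8]. This section adapts those ideas. We need a version in which the integral is discontinuous, so we give a direct proof.

Call a polynomial $f=cx^2+O(x^3)$, $c>0$, *admissible for the level $h$* if there is $X>0$ with $f(X)=h$, $f'(X)>0$ and $0<f<h$ on $(0,X)$. It need not be monotone. For $0<y\le h$, let $a(y)\le b(y)$ be the smallest and largest roots of $f=y$ in $(0,X]$. A level is *regular* if it is not a critical value of $f$ on $[0,X]$. Define

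$$K(Y)=\int_0^Y\frac{f'(b(y))}{b(y)}\,dy,\qquad J(Y)=K\Big(\min_{[a(Y),X]}f\Big). \tag{5}$$

Then $J(Y)=K(Y)$ when the level $Y$ is attained only once. Admissibility persists under small changes of the coefficients of $x^2,x^3,\dots$ By dominated convergence, $K$ is continuous in $(f,Y)$, and so is $J$ at regular levels.

We say that $f$ has a *hill* if there are $X<x_M<X'$ such that

$$f'>0\ \text{on }[X,x_M),\qquad f''(x_M)<0,\qquad f'<0\ \text{on }(x_M,X'],\qquad f(X')<0 .$$

Its height is $M=f(x_M)$. With $u(y)$ the root of $f=y$ in $(x_M,X')$, put

$$R(Y)=\int_Y^M\frac{|f'(u(y))|}{u(y)}\,dy .$$

Finally, $Z\approx e^{-\Lambda/\varepsilon}$ means that $Z>0$ and $-\varepsilon\log Z\to\Lambda$.

**Lemma 1.** *Let $f=x^2/2+O(x^3)$ be admissible for $h$. Consider the system for $f_\varepsilon=f+\mu x+\nu x^3$ along any sequence with $\varepsilon\to0$, $\nu\to0$ and $|\mu|\le\varepsilon^{3/4}$. For small $\varepsilon$ the arches below exist, and the following hold.*

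*(i) $P(h)=-\varepsilon+\kappa\mu\sqrt\varepsilon+O(\varepsilon^{3/2})$, where $\kappa$ lies between two positive constants.*

*(ii) $P(Y)-P(h)\approx e^{-J(Y)/\varepsilon}$ for every regular $Y\in(0,h)$.*

*(iii) Suppose that $f$ has a hill, and fix $y_*\in(f(X'),0)$. The arch ending at $(0,y_*)$ starts at a height $T_*\to M$. For every $Y\in(0,h)$,*

$$P(h)-P\big(T_*-e^{-R(Y)/\varepsilon}\big)\approx e^{-K(Y)/\varepsilon}.$$

*Proof. Step 1: limit positions.* On a compact set where $f(x)\ne y$, equation (3) gives $|dz/dy|\ge \mathrm{const}/\varepsilon$. As $y$ decreases, the motion is to the right where $y>f(x)$ and to the left where $y<f(x)$.

Let $Y$ be regular. The orbit from $(0,Y)$, $Y\le h$, thus reaches any given neighbourhood of $x_0=a(Y)$ at height $Y-o(1)$. The orbit from $(X,Y)$, $Y<h$, does the same with $x_0=b(Y)$. In both cases $f'(x_0)>0$. We claim that for regular $y\in(0,Y)$,

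$$x(y)\longrightarrow\zeta=\max\{x\le x_0:\ f(x)=y\}. \tag{6}$$

Indeed $f'(\zeta)>0$. For small $\eta>0$ we have $f(\zeta-\eta)<y$, so the line $x=\zeta-\eta$ cannot be crossed leftwards above height $y$. Likewise $f(x_0+\eta)>Y$, so the line $x=x_0+\eta$ cannot be crossed rightwards. On $[\zeta+\eta,x_0+\eta]$ we have $f\ge y+2\gamma$ for some $\gamma>0$. An orbit still in this strip at height $y+\gamma$ leaves it to the left, and cannot return before height $y$. This proves (6).

*Step 2: passage near the origin.* Put $p=f'/x+3\nu x$. Fix $\eta$ so small that $|p-1|\le1/10$ on $(0,2\eta]$, and that $f(2\eta)$ is below $Y$ and below all positive critical values of $f$ on $[0,X]$.

By (6), the orbit crosses $x=2\eta$ leftwards at height $f(2\eta)+o(1)$. From then on $w=(f_\varepsilon(x)-y)/\varepsilon$ stays positive, because $\dot w=x>0$ where $w=0$. The orbit is thus a graph over $x$, and

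$$\varepsilon\,\frac{dw}{dx}=\mu+x\Big(p-\frac1w\Big). \tag{7}$$

On $[\eta,2\eta]$ the right side exceeds a positive constant if $w\ge5/4$, and is below a negative constant if $w\le3/4$. Since $w(2\eta)=o(1/\varepsilon)$, it follows that $|w(\eta)-1|\le1/4$. For $x\le\eta$, variation of constants gives

$$w(x)-1=(w(\eta)-1)\chi(x,\eta)-\frac1\varepsilon\int_x^\eta\big[\mu+\xi(p(\xi)-1)\big]\chi(x,\xi)\,d\xi, \tag{8}$$

where $\chi(x,\xi)=\exp\big(-\varepsilon^{-1}\int_x^\xi r\,dr/w(r)\big)$. As long as $|w-1|\le1/2$,

$$e^{-(\xi^2-x^2)/\varepsilon}\le\chi\le e^{-(\xi^2-x^2)/(3\varepsilon)},$$

and (8) yields $|w-1|\le\frac14+\frac3{20}+O(\varepsilon^{1/4})<\frac12$. The bound therefore persists down to $x=0$, and the orbit meets the axis at $y=-\varepsilon w(0)$.

Since $p(\xi)-1=O(\xi)$, formula (8) at $x=0$ gives (i), with $\kappa=\varepsilon^{-1/2}\int_0^\eta\chi(0,\xi)\,d\xi$.

*Step 3: the gap at the bottom.* Let $Y<h$. Compare either orbit of Step 1 with the reference arch from $(0,h)$, whose limit position is $b(y)$. Start where the first orbit crosses $x=a(Y)/2$, or at $(X,Y)$ for the second. There the height is $Y-o(1)$ and the gap is bounded away from zero. Integrate (4) down to the height $f(\lambda)$, where $0<\lambda<\eta$.

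Both orbits stay in a compact part of $x>0$, so the right side of (4) is bounded. At a regular level $y$ it tends to $f'(b(y))/b(y)$ if the two limit positions coincide. Otherwise it tends to $0$, since $f$ takes the same value at both. By (6), the positions coincide exactly when $y<\min_{[x_0,X]}f$. Dominated convergence gives, at height $f(\lambda)$,

$$|z_2-z_1|\approx e^{-(\Lambda-K(f(\lambda)))/\varepsilon}.$$

Here $\Lambda=J(Y)$ for the orbit from $(0,Y)$, and $\Lambda=K(Y)$ for the orbit from $(X,Y)$.

Near $x=\lambda$ the slopes $dy/dx=x/w$ lie between positive constants, so the horizontal and vertical gaps are comparable. By (7),

$$\varepsilon\frac{d}{dx}\log|w_2-w_1|=\frac{x}{w_1w_2}\in[0,4x].$$

The rest of the passage thus changes $\varepsilon\log(\text{gap})$ by at most $2\lambda^2+o(1)$. Letting $\lambda\to0$, we find that the gap on the axis is $\approx e^{-\Lambda/\varepsilon}$.

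The orbit from $(0,Y)$ lies inside the reference arch, which proves (ii). The orbit from $(X,Y)$ lies outside it.

*Step 4: the gap at the top.* Follow upwards the orbit $x_1$ through $(X,Y)$, with $Y$ regular, and the orbit $x_2$ through $(0,y_*)$. The barrier argument of Step 1, with $y$ increasing, shows that both converge to $u(y)$ between their starting heights and $M$. They cannot cross $x=x_M$ leftwards before height $M-o(1)$. They reach the axis by height $M+o(1)$, because $f\le M$ on $[0,X']$. So they are arches, with tops $T(Y)<T_*$ tending to $M$.

Integrate (4) from $Y$ to $T(Y)$. Its right side is the sum of $2\mu/(x_1+x_2)$ and a bounded term, and the latter tends to $f'(u(y))/u(y)$ for $Y<y<M$. The first term contributes $o(1)$, since $\int dy/x_1$ is $O(1)$ where $x_1\ge\eta$, and is $O(\varepsilon)$ by (3) where $x_1\le\eta$. Thus $z_2(T(Y))\approx e^{-R(Y)/\varepsilon}$. Above this height $dz_2/dy=-(M+o(1))/\varepsilon$. Together with Step 3, this gives

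$$T_*-T(Y)\approx e^{-R(Y)/\varepsilon},\qquad P(h)-P(T(Y))\approx e^{-K(Y)/\varepsilon}.$$

For arbitrary $Y$, choose regular levels $Y'<Y<Y''$. Since $R$ is strictly decreasing, $T(Y'')<T_*-e^{-R(Y)/\varepsilon}<T(Y')$ for small $\varepsilon$. The monotonicity of $P$ and the continuity of $K$ give (iii). ∎

Say that a function *alternates $k$ times* if it takes nonzero values of alternating signs at $k+1$ increasing points. For $J_+-J_-$ we require these points to be regular for both $F_+$ and $F_-$. The function may be discontinuous between them.

**Proposition 2.** *Let $F_+$ and $F_-$ be admissible for $h$, and let $J_+-J_-$ alternate $k\ge1$ times on $(0,h)$.*

*(a) For some $\varepsilon>0$ and $\mu$, the system for $F+\mu x$ has at least $k+1$ limit cycles.*

*(b) Suppose also that $F_\pm$ have hills of equal height, and that $K_+\circ R_+^{-1}-K_-\circ R_-^{-1}$ alternates $l$ times on $R_+((0,h))\cap R_-((0,h))$. Then for some $\varepsilon>0$, $\mu$ and $\nu$, the system for $F+\mu x+\nu x^3$ has at least $k+l+2$ limit cycles.*

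*Proof.* Multiplying $F$ and the levels by a positive constant multiplies $J,K,R$ by its square. We may therefore assume $F=x^2/2+O(x^3)$. The two halves of the perturbed polynomial are $F_\pm\pm\mu x\pm\nu x^3$.

(a) Take $\nu=0$. By Lemma 1(i), $D(h)$ has the sign of $\mu$ at $\mu=\pm\varepsilon^{3/4}$. Choose $\mu$ between these values with $D(h)=0$. By Lemma 1(ii), for small $\varepsilon$ the sign of $D$ at each of the $k+1$ given levels is that of $J_--J_+$. This gives $k$ zeros besides $h$. All are isolated, because $D$ is analytic and not identically zero.

(b) Use the same $y_*$ for both halves. For small $\nu_0$ and $|\nu|\le\nu_0$, the polynomials $F_\pm\pm\nu x^3$ are admissible and have hills, and $M_+-M_-$ has the sign of $\nu$. Lemma 1 applies to each of them along every sequence, so by compactness it applies uniformly in $\nu$.

For small $\varepsilon$, the functions $D(h)$ and $T_{*,+}-T_{*,-}$ are therefore defined and continuous on the rectangle $|\mu|\le\varepsilon^{3/4}$, $|\nu|\le\nu_0$. The first has opposite signs on the sides $\mu=\pm\varepsilon^{3/4}$, and the second on the sides $\nu=\pm\nu_0$. By the Poincaré–Miranda theorem they have a common zero.

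Letting $\nu_0$ and $\varepsilon$ tend to $0$, we obtain a sequence as in Lemma 1 along which $D(h)=D(T_*)=0$. There are $k$ zeros below $h$, as in (a). By Lemma 1(iii), the sign of $D(T_*-e^{-r/\varepsilon})$ is that of $K_+(R_+^{-1}(r))-K_-(R_-^{-1}(r))$ at each of the $l+1$ given points $r$. This gives $l$ further zeros in $(h,T_*)$. ∎

## 3 De Maesschalck, Huzak and the perturbation of a centre

When $F$ is even, system (2) has a centre. De Maesschalck and Dumortier [5], and then De Maesschalck and Huzak [7], add a small odd polynomial and count the zeros of the first variation of the slow divergence integral. We borrow this device.

In their examples the branches followed by the cycles are monotone. We give each branch small *wiggles*, that is, local maxima closely followed by local minima. At the level of each such maximum $J$ jumps, and Proposition 2 counts a jump across zero as a limit cycle.

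The model of a wiggle is $\varphi_s(\xi)=\xi^3-3s^2\xi$, where $s>0$ and $\xi$ plays the role of $z$. Its critical values are $\pm2s^3$, and $\varphi_s(-2s)=\varphi_s(s)$. The odd function $G_s(\xi)=\int_0^\xi\varphi_s'^2$ satisfies

$$G_s(s)=\tfrac{24}5s^5,\qquad G_s(2s)=\tfrac{138}5s^5 .$$

As $\tau$ increases, the largest root of $\varphi_s=\tau$ skips the interval $(-2s,s)$, on which $\int\varphi_s'^2=\frac{162}5s^5$. Put $\Phi_s=G_s\circ\varphi_s^{-1}$ for $|\tau|>2s^3$. Up to an additive constant, the analogue of $J$ is

$$\psi_s(\tau)=\begin{cases}\Phi_s(\tau),&\tau<-2s^3,\\ -\frac{138}5s^5,&|\tau|<2s^3,\\ \Phi_s(\tau)-\frac{162}5s^5,&\tau>2s^3.\end{cases}$$

It jumps upwards at $\tau=2s^3$, and the midpoint of the jump is $-\frac{81}5s^5$.

**Lemma 3.** *There are $0<s<\sigma<1/2$ and $v\in\mathbb R$ such that*

$$\Delta(\tau)=\psi_s(\tau)-\psi_\sigma(\tau-1)-v$$

*has the signs $+,-,+,-,+,-,+$ at seven points $\tau_0<\dots<\tau_6$ of its domain, with $\tau_0=-1$, $\tau_3=1/2$ and $\tau_6=2$.*

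*Proof.* Locally uniformly in $\tau\ne0$, we have $\varphi_s^{-1}(\tau)=\tau^{1/3}+s^2\tau^{-1/3}+O(s^4)$, with real cube roots. Hence

$$\Phi_s(\tau)=\tfrac95\tau^{5/3}+3s^2\tau+O(s^4).$$

The function $\Delta$ jumps up at $2s^3$ and down at $1+2\sigma^3$. These jumps are centred at zero when $v$ equals, respectively,

$$v_1=\Phi_\sigma(1-2s^3)-\tfrac{81}5s^5,\qquad v_2=\Phi_s(1+2\sigma^3)-\tfrac{162}5s^5+\tfrac{81}5\sigma^5 .$$

For $s\le\sigma\le2s$,

$$v_2-v_1=3(s^2-\sigma^2)+6(s^3+\sigma^3)+O(s^4).$$

For small $s$ this is positive at $\sigma=s$ and negative at $\sigma=2s$. Choose $\sigma$ between them with $v_1=v_2$, and let $v$ be this common value.

As $s\to0$ we have $v\to9/5$. So $\Delta(-1)$ and $\Delta(2)$ tend to $\frac95(2^{5/3}-2)>0$, while $\Delta(1/2)$ tends to $\frac95(2^{-2/3}-1)<0$. Fix a small $s$. Take $\tau_1,\tau_2$ just on either side of the first jump, and $\tau_4,\tau_5$ just on either side of the second. ∎

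We now place $m$ copies of this configuration in one polynomial.

**Proposition 4.** *For each $m\ge1$ there is a polynomial $F$ of degree at most $4m+3$, with $F_\pm$ admissible for a common level, such that $J_+-J_-$ alternates $8m$ times and $K_+-K_-$ alternates $4m$ times. Both sequences of signs begin and end with $+$.*

*There is also such an $F$ of degree $4m+4$ with $F_\pm'>0$ on $[X_\pm,\infty)$.*

*Proof. Step 1: an identity.* Put

$$V=x^3\prod_{j=1}^m(x^2-j^2),\qquad Q=\frac{V'}{x^2},\qquad E=\int_0^x\xi\,Q(\xi)^2d\xi,\qquad \Omega=\tfrac43x^3Q^2-3QV .$$

The polynomial $Q$ is even of degree $2m$. By Rolle's theorem its zeros are simple and equal to $\pm r_j$, with $j-1<r_j<j$. The polynomial $E$ is even of degree $4m+2$. The polynomial $\Omega$ is odd, divisible by $x^3$, and of degree at most $4m+3$.

Since $(\Omega/Q^2)'=x^2+3VQ'/Q^2$, we have $Q^2\Omega'-(Q^2)'\Omega=(Q^3V)'$. Integration by parts gives

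$$2\int_0^xQ^2\Omega'-Q^2\Omega=Q^3V. \tag{9}$$

Moreover, $r_j$ is a nondegenerate local maximum of $|V|$. Therefore

$$\Omega(r_j)=0,\qquad\int_0^{r_j}Q^2\Omega'=0,\qquad\Omega'(r_j)=-\frac{3V(r_j)V''(r_j)}{r_j^2}>0. \tag{10}$$

*Step 2: a correction space.* Let $\mathcal S$ be the span of $x^3,x^5,\dots,x^{4m+1}$. We claim that

$$S\longmapsto\Big(S(r_j),\ \int_0^{r_j}Q^2S'\Big)_{1\le j\le m} \tag{11}$$

is an isomorphism from $\mathcal S$ to $\mathbb R^{2m}$.

An element of the kernel has the form $S=QU$, where $U$ is odd, divisible by $x^3$, and of degree at most $2m+1$. Integration by parts gives $0=\int_0^{r_j}Q^2S'=\frac23\int_0^{r_j}Q^3U'$. So $U'$ vanishes in each of the $m$ intervals $(r_{j-1},r_j)$, where $r_0=0$. But $U'/x^2$ is even of degree at most $2m-2$. Hence $U=0$, which proves the claim.

*Step 3: the polynomial.* Near $z_j=r_j^2/2$ we have

$$E=E(r_j)+c_j(z-z_j)^3+O((z-z_j)^4),\qquad c_j>0.$$

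Take $s,\sigma,v$ from Lemma 3. Choose numbers $\ell_j>0$ and an even polynomial $E_1$, with $E_1(0)=0$, such that

$$\frac{d(E_1+\Omega)}{dz}(z_j)=-3s^2c_j\ell_j^2,\qquad\frac{d(E_1-\Omega)}{dz}(z_j)=-3\sigma^2c_j\ell_j^2. \tag{12}$$

The difference of these equations determines $\ell_j$, because $\sigma>s$ and $\Omega'(r_j)>0$. Their sum is an interpolation condition on $dE_1/dz$. For the first assertion we take $\deg E_1\le2m$. For the second we take $E_1$ monic of degree $4m+4$.

For small $t>0$ put $\alpha_j=c_j\ell_j^3t^3$, $\beta_j=c_j^2\ell_j^5t^5$ and

$$F=E+t^2(E_1+\Omega)+S .$$

Here $S\in\mathcal S$ is determined by the $2m$ conditions

$$F_-(r_j)-F_+(r_j)=\alpha_j,\qquad\int_0^{r_j}\frac{F_+'^2-F_-'^2}{x}\,dx=-v\beta_j+\tfrac{162}5(s^5-\sigma^5)\sum_{i<j}\beta_i. \tag{13}$$

By (10), the left sides equal $-2S(r_j)$ and

$$4\int_0^{r_j}\Big(Q^2+\frac{t^2E_1'}x\Big)S'\,dx+4t^4\int_0^{r_j}\frac{E_1'\Omega'}x\,dx .$$

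So (13) is a linear system for $S$. By (11) its matrix has an invertible limit as $t\to0$. It therefore has a solution $S=O(t^3)$. For small $t$, both $F_\pm$ are admissible for $h=E(m+2)$.

*Step 4: signs near the wiggles.* Substitute $z=z_j+\ell_jt\xi$. By (12) and (13),

$$\frac{F_+-F_+(r_j)}{\alpha_j}\to\varphi_s(\xi),\qquad\frac{F_--F_+(r_j)}{\alpha_j}\to1+\varphi_\sigma(\xi),$$

with all derivatives on bounded sets. The third derivative of $E$ at $r_j$ is nonzero. Hence each of $F_\pm$ has exactly one wiggle near each $r_j$, and no other critical point in $(0,m+3]$.

The substitution $y=F_\pm(x)$ in (5) expresses $K_\pm(Y)$ as the integral of $F_\pm'^2\,dx/x=(dF_\pm/dz)^2dz$ up to $b_\pm(Y)$, with the skipped intervals removed. The change of variables above scales this integral by $\alpha_j^2/(\ell_jt)=\beta_j$. So at the level $Y=F_+(r_j)+\alpha_j\tau$, with $\tau\in\{\tau_0,\dots,\tau_6\}$,

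$$J_+(Y)=\int_0^{r_j}\frac{F_+'^2}x\,dx-\tfrac{162}5s^5\sum_{i<j}\beta_i+\beta_j\psi_s(\tau)+o(t^5),$$

$$J_-(Y)=\int_0^{r_j}\frac{F_-'^2}x\,dx-\tfrac{162}5\sigma^5\sum_{i<j}\beta_i+\beta_j\psi_\sigma(\tau-1)+o(t^5).$$

By (13), $J_+-J_-=\beta_j\Delta(\tau)+o(t^5)$. We obtain seven regular levels near $E(r_j)$ with the signs $+,-,+,-,+,-,+$. The levels given by $\tau_0,\tau_3,\tau_6$ are attained once by each of $F_\pm$, so $K_+-K_-$ has the signs $+,-,+$ there.

*Step 5: signs between the wiggles.* Fix $x\in(0,m+2)$ different from the $r_j$, and let $Y=E(x)$. For small $t$ we have $J_\pm(Y)=K_\pm(Y)$, and the skipped intervals contribute $O(t^5)$. Also $b_+(Y)-b_-(Y)=-2t^2\Omega(x)/E'(x)+O(t^3)$. By (9),

$$K_+(Y)-K_-(Y)=2t^2\Big(2\int_0^xQ^2\Omega'-Q^2\Omega\Big)+O(t^3)=2t^2Q^3V+O(t^3). \tag{14}$$

The sign of $Q^3V$ is that of $VV'$. It is negative on $(r_j,j)$ and positive at $m+1$. Thus each group of Step 4 is followed by a level with the sign $-$, and the level $E(m+1)$ gives a final $+$. This makes $8m+1$ alternating signs for $J_+-J_-$, and $4m+1$ for $K_+-K_-$.

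For the second assertion, note that $E_1+\Omega+S/t^2$ is monic of even degree with bounded coefficients. Like $E$, it increases with $|x|$ for $|x|\ge C$, where $C$ is independent of $t$. On $m+1\le|x|\le C$ the derivative of $E$ dominates. ∎

Propositions 2(a) and 4 give $N(4m+3)\ge8m+1$. In degree six a single wiggle is enough to improve the known count.

**Proposition 5.** $N(6)\ge6$.

*Proof.* For small $\delta>0$ and $\gamma$ near $2$, define $F$ by $F(0)=0$ and

$$F'=x(1-x)^2\big[(1+x)^2+\delta(x+\gamma x^2)\big]. \tag{15}$$

The bracket has discriminant $4\delta(1-\gamma)+\delta^2<0$. So $F_\pm$ are increasing, and $J_\pm=K_\pm$. Write $I=K_+-K_-$.

Here $F$ is a perturbation of $E=\int_0^x\xi Q^2d\xi$ with $Q=1-x^2$, and we take $h=E(4)$. The odd part of $F$ is $\delta\Omega$, where $\Omega'=x^2+(1-2\gamma)x^4$. As in (14), for fixed $x\ne1$,

$$I(E(x))=2\delta W(x)+O(\delta^2),\qquad W=2\int_0^xQ^2\Omega'-Q^2\Omega .$$

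Direct integration gives $W(1)=\frac{32}{315}(2-\gamma)$, and for $\gamma=2$,

$$W=\tfrac1{15}x^3(1-x^2)^2(5-x^2).$$

Choose a short closed interval $\Gamma$ centred at $2$. For $\gamma\in\Gamma$ and small $\delta$, the function $I$ has the signs $+,+,-$ at $E(1/2),E(2),E(3)$.

Now consider the level $Y_1=F(1)$. We have $F_-(1)-Y_1=O(\delta)$, and $F_-'/x=o(1)$ between $1$ and $b_-(Y_1)$. Hence $I(Y_1)=2\delta W(1)+o(\delta)$, which has opposite signs at the two ends of $\Gamma$. Fix $\delta$ small enough for all these signs to hold.

Replace $(1-x)^2$ in (15) by $(1-x)^2-s^2$. Then $F_+$ has one wiggle, while $F_-'$ stays positive. So $J_+-J_-$ jumps upwards at the level $F(1-s)$. Its two one-sided limits there are continuous in $\gamma$, and tend uniformly to $I(Y_1)$ as $s\to0$. For small $s$, some $\gamma_s\in\Gamma$ therefore centres the jump at zero.

Along a sequence $s\to0$ we have $\gamma_s\to\gamma_0$. For $s=0$ and $\gamma=\gamma_0$,

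$$I(Y_1)=0,\qquad I'(Y_1)=-\frac{F_-'(b_-(Y_1))}{b_-(Y_1)}<0 .$$

So $I(Y_2)<0$ for some $Y_2\in(Y_1,E(2))$. For small $s$ in the sequence, $J_+-J_-$ thus has the signs $+,-,+,-,+,-$ at the following levels: $E(1/2)$, just below the jump, just above it, $Y_2$, $E(2)$ and $E(3)$. Proposition 2(a) gives six limit cycles. ∎

## 4 The "second passage" and the number of maintained regimes

So far the cycles have landed on the branches of the characteristic from the inner side, and the alternations of $K_+-K_-$ have not been counted separately. Orbits that pass over a hill land on the same branches from the outer side. We add two distant hills whose outer slopes are almost identical. They cost three degrees, whatever the value of $m$, and they turn every alternation of $K_+-K_-$ into a further cycle.

Let $F_0$ be the polynomial of degree $d=4m+4$ from Proposition 4, and let $c>0$ be its leading coefficient. For small $\delta>0$ put

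$$F(x)=F_0(x)+cx^d\Big(A\,\delta x-\frac d{d+2}(\delta x)^2+B\,(\delta x)^3\Big). \tag{16}$$

**Lemma 6.** *For small $\delta$ there are $A,B=O(\delta)$ such that $F$ satisfies the hypotheses of Proposition 2(b) with $k=8m$ and $l=4m$.*

*Proof.* The rescaled polynomial $g(\xi)=\delta^dF(\xi/\delta)/c$ depends polynomially on $(\delta,A,B)$, and

$$g=g_0+U+O(\delta),\qquad g_0=\xi^d-\frac d{d+2}\xi^{d+2},\qquad U=A\xi^{d+1}+B\xi^{d+3}.$$

The even polynomial $g_0$ has a nondegenerate maximum at $1$ and a simple zero at $\xi_0=\sqrt{(d+2)/d}$. Put $p=g_0'/\xi=d\,\xi^{d-2}(1-\xi^2)$.

Consider two analytic functions of $(\delta,A,B)$ near the origin. The first is the difference between the maxima of $g_+$ and $g_-$ near $1$. The second is the difference between the integrals of $g_\pm'^2/\xi$, taken from that maximum to the zero near $\xi_0$. For $\delta>0$ they are positive multiples of $M_+-M_-$ and $R_+(0)-R_-(0)$.

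Both functions vanish at the origin. Since $p(1)=0$, their differentials with respect to $(A,B)$ are

$$2U(1)\qquad\text{and}\qquad4\int_1^{\xi_0}pU'-2p(\xi_0)U(\xi_0)=2\int_1^{\xi_0}(pU'-p'U).$$

If $U(1)=0$, then $U=(A/d)\,\xi^3p$. The second expression then equals $(6A/d)\int_1^{\xi_0}\xi^2p^2$, which vanishes only if $U=0$. The implicit function theorem gives $A,B=O(\delta)$ with

$$M_+=M_-,\qquad R_+(0)=R_-(0)=:R_0 .$$

As $\delta\to0$, the coefficients of $F$ tend to those of $F_0$. So $F_\pm$ remain admissible, and $J_+-J_-$ keeps its $8m$ alternations.

Next we check that $F_\pm$ have hills. From a point slightly before $X_\pm$ onwards, $F_{0,\pm}'\ge\mathrm{const}\cdot x^{d-1}>0$. For $\delta x\le1$, the terms added in (16) have derivative $O(\delta x\cdot x^{d-1})$. Hence $F_\pm'>0$ from $X_\pm$ up to $\xi_1/\delta$, for a small fixed $\xi_1>0$. Beyond this point, the $C^2$ convergence $g_\pm\to g_0$ on $[\xi_1,2]$ gives the required shape.

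Finally, $\delta u_\pm(y)\to\xi_0$ uniformly for $0\le y\le h$. With $C_\delta=c\,\delta^{2-d}|p(\xi_0)|$, it follows that

$$R_\pm(Y)=R_0-C_\delta\,(Y+o(1))$$

uniformly on $[0,h]$. Let $Y_i$ be the $4m+1$ levels at which $K_+-K_-$ alternates for $F_0$. Then $R_\pm^{-1}(R_0-C_\delta Y_i)\to Y_i$. By the continuity of $K$, the function $K_+\circ R_+^{-1}-K_-\circ R_-^{-1}$ has the same signs at the points $R_0-C_\delta Y_i$. ∎

The polynomial (16) has degree at most $4m+7$, and Proposition 2(b) gives $8m+4m+2$ limit cycles.

The same signs tell us how many cycles meet Poincaré's stability condition. At the $8m+1$ test points below $h$, the signs of $D$ are $-,+,\dots,-$. This gives $4m$ passages from negative to positive values, both here and in degree $4m+3$. At the $4m+1$ test points above $h$, the signs are $+,-,\dots,+$, which gives $2m+1$ further passages. Each passage contains a stable cycle.

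For $n\ge11$, the choice $m=\lfloor(n-7)/4\rfloor$ gives $12m+2\ge3n-28$. For $n\le10$ the bound $3n-28$ is trivial or follows from $N(7)\ge9$. Moreover, $8m+1>n-2$ whenever $m\ge1$ and $4m+3\le n\le4m+6$. We have therefore proved the following.

**Theorem.** *Fix $L,H>0$ and $\rho$, and let $m\ge1$. For a suitable polynomial $\theta$, Poincaré's equation (1) has*

- *at least $6$ limit cycles, with $\deg\theta\le6$;*
- *at least $8m+1$ limit cycles, at least $4m$ of them stable, with $\deg\theta\le4m+3$;*
- *at least $12m+2$ limit cycles, at least $6m+1$ of them stable, with $\deg\theta\le4m+7$.*

*Consequently $N(n)>n-2$ for every $n\ge6$, and $N(n)\ge3n-28$ for every $n$.*

We do not claim that these bounds are optimal, or that the polynomials constructed describe an actual arc. They show that the equation of 1908 can have asymptotically at least three limit cycles per degree of its characteristic, three times the rate previously established.
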